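\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sma}{\wedge}
\newcommand{\xto}{\xrightarrow}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{A simpler proof that $V(4)$ exists for $p \geq 11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Angeltveit's theorem that $v_4$ survives to $\pi_* V(3)$ for $p \geq 7$, so that the Smith-Toda complex $V(4)$ exists for $p \geq 11$. The proof is uniform in $p$ and computes no May differential beyond the first.
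\end{abstract}

\maketitle

\section{Introduction}
Until this year no Smith-Toda complex beyond $V(3)$ was known to exist. OpenAI then constructed $V(4)$ at $p = 1009$ \cite{OAI:V4} and, by other methods, each $V(n)$ at an unspecified prime \cite{OAI:Vn}. Angeltveit \cite{An26} shortened the first of these arguments and extended it to all $p \geq 11$.

Angeltveit's proof is a case analysis in the May spectral sequence. It lists the monomials in a long series of bidegrees and follows May differentials of three different lengths. We show that most of this can be avoided, and obtain a new proof of the full result:

\begin{theorem}[{\cite[Theorem 1.1]{An26}}] \label{t:main}
Let $p \geq 7$ be a prime. In the Adams-Novikov spectral sequence for $V(3)$, the class $v_4$ of filtration $0$ and degree $2p^4-2$ is a permanent cycle, so it detects an element of $\pi_{2p^4-2} V(3)$.

If $p \geq 11$, then the graded $BP_*BP$-comodule $BP_*/(p,v_1,v_2,v_3,v_4)$ is the $BP$-homology of a finite $p$-local spectrum.
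\end{theorem}

We make three changes to the proof. First, for all but the shortest differential on $v_4$, one change of rings replaces the lists and the May differentials of \cite[Proposition 3.1, Theorem 3.2, Lemma 3.6]{An26}. Second, a divisibility statement lets us dispose of the last obstruction without identifying either its generator or the differential that kills it \cite[Proposition 3.7]{An26}. Third, for the shortest differential we multiply the relation used in \cite[Theorem 3.3]{An26} by $h_{1,0}$. This removes the separate argument at $p=7$ and the need for a $V(2)$-module structure on $V(3)$. Kostant's theorem on Lie algebra cohomology then reduces what is left to one congruence.

Here $V(n)$ denotes any finite $p$-local spectrum whose $BP$-homology is the comodule $BP_*/(p,v_1,\ldots,v_n)$. We use two theorems of Toda. The first is that $V(3)$ exists for $p \geq 7$, and can be given a unital multiplication for $p \geq 11$ \cite[Theorems 1.1 and 4.4]{To71}. The second is the relation $\alpha_1 \beta_1^p = 0$ in the stable stems \cite{To67, To68}. The bound $p \geq 11$ cannot be lowered to $7$, by \cite[Theorem 1.3]{Na10}.

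\subsection{Proof strategy}
Put $q = 2p-2$. We have to show that $d_{kq+1}(v_4) = 0$ for all $k \geq 1$ in the Adams-Novikov spectral sequence (ANSS). The targets lie in the cohomology of the dual $P$ of the algebra of reduced powers, which we study with the Cartan-Eilenberg spectral sequence of the Frobenius kernel.

For $k \geq 2$ the target is in a range where $b_{1,0}$ behaves as if it were invertible. There the generators $b_{2,0}$ and $h_{1,2}$ cancel before any calculation begins. Counting degrees modulo $q$ then shows that the target is zero unless $k = p$. For $k = p$ it is divisible by so high a power of $\beta_1$ that Toda's relation kills it on an earlier page (Theorem \ref{t:long}). For $k=1$ we use a class from the ANSS of the sphere which annihilates $v_4$ and acts injectively on the target (Theorem \ref{t:short}).

Several of the ingredients come from \cite{OAI:V4}: the use of $\eta_R(v_5)$ for $k=1$, the Frobenius kernel (used there for $k = 2$ and $k=p-1$), and the plan of treating $k=p$ by a relation $\beta_1^{(p-1)^2}\gamma = 0$ together with a bound on filtration. That this relation follows from $\alpha_1 \gamma = 0$ by Toda's classical nilpotence argument was pointed out in \cite{An26}. Our change of rings adapts the method of Miller's localization theorem \cite{Mi78}. For $b_{1,0}$-periodicity in general see \cite{MW81, Be20}.

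\subsection{AI assistance}
This note was written by an AI model. It relies on no machine calculation, and it has not been refereed.

\section{Background}
The material in this section is standard, and our general reference is \cite{Ra04}. From now on $p \geq 7$, so $q \geq 12$. As in \cite{OAI:V4, An26}, the \emph{weight} is the internal degree divided by $q$. Thus $v_i$ and $t_i$ have weight $u_i = 1 + p + \cdots + p^{i-1}$. A bidegree $(s,w)$ records cohomological degree and weight.

Let $X$ be a finite $p$-local spectrum with $BP_* X$ concentrated in degrees divisible by $q$. Its ANSS converges, with a finite filtration in each stem, and is a module over the ANSS of the sphere \cite[Sections 2.2, 2.3, 4.4]{Ra04}. The group $E_2^{s,w}(X)$ contributes to $\pi_{qw-s} X$. The only possible differentials are the $d_{kq+1}$ for $k \geq 1$, which have bidegree $(kq+1,k)$. We abbreviate $E_r^{s,w}(V(3))$ to $E_r^{s,w}$.

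Let $P = \bF_p[t_1,t_2,\ldots]$ be the quotient of $BP_*BP$ by $(p,v_1,v_2,\ldots)$. Reduction modulo this ideal gives a ring map
\[
 \sigma : E_2^{*,*} = \Ext_{BP_*BP}^{*,*}\big(BP_*, BP_*/(p,v_1,v_2,v_3)\big) \to H^{*,*}(P)
\]
with $\sigma(v_4) = 0$.

\begin{lemma} \label{l:sigma}
If a comodule $N$ is concentrated in weights $\geq n$, then $\Ext^{s,w}_{BP_*BP}(BP_*,N)$ is zero for $w < n+s$. The map $\sigma$ is an isomorphism for $w < u_4+s$.
\end{lemma}

\begin{proof}
Each of the $s$ bars of a normalized cobar cochain has weight at least $1$. For the second claim, apply the first to the kernel of $BP_* V(3) \to \bF_p$.
\end{proof}

\begin{notation}
Put $t_{[i,j)} = t_{j-i}^{p^i}$, with $t_{[i,i)} = 1$. The coproduct of $P$ is then
\[
 \Delta t_{[i,j)} = \sum_{i \leq \ell \leq j} t_{[i,\ell)} \otimes t_{[\ell,j)}.
\]
We index the usual May generators in the same way, writing $h_{[i,j)} = h_{j-i,i}$ for $0 \leq i < j$ and $b_{[i,j)} = b_{j-i,i-1}$ for $1 \leq i < j$. They have cohomological degrees $1$ and $2$, and both have weight $p^i + \cdots + p^{j-1}$. We keep the names from \cite{OAI:V4, An26}:
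\begin{gather*}
 x = h_{[0,1)}, \quad a = h_{[0,2)}, \quad c = h_{[0,3)}, \quad y = h_{[1,2)}, \quad b = h_{[1,3)}, \quad z = h_{[2,3)}, \\
 A = b_{[1,2)}, \quad B = b_{[1,3)}, \quad C = b_{[2,3)}.
\end{gather*}
Let $\Lambda = \bigoplus \Lambda^e$ be the exterior algebra on the $h_{[0,j)}$, and let $R = \bigoplus R^m$ be the polynomial algebra on the $b_{[1,j)}$. Here $e$ and $m$ count factors. Finally, consider the Hopf algebras
\[
 P' = \bF_p[t_1^p, t_2^p, \ldots], \qquad P'' = \bF_p[t_1^{p^2}, t_2^{p^2}, \ldots], \qquad D = P' \otimes_{P''} \bF_p.
\]
\end{notation}

\begin{lemma} \label{l:CE}
There is a multiplicative Cartan-Eilenberg spectral sequence converging to $H^{s,w}(P)$, with second page
\[
 \cE^{s,w} = \bigoplus_{f+e+2m = s} H^{f,w}(P'; \Lambda^e \otimes R^m).
\]
Its differentials preserve $w$ and raise $f$ by at least $2$. The coaction of $P'$ is multiplicative and is given by
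\begin{equation} \label{eq:coaction}
 \psi h_{[0,j)} = \sum_{1 \leq \ell \leq j} h_{[0,\ell)} \otimes t_{[\ell,j)}, \qquad
 \psi b_{[1,j)} = \sum_{2 \leq \ell \leq j} b_{[1,\ell)} \otimes t_{[\ell,j)}.
\end{equation}
The classes $h_{1,0}$, $b_{1,0}$, $h_{1,4}$ of $H^*(P)$ are represented by $x$, $A$, $h_{[4,5)}$.
\end{lemma}

\begin{proof}
This is the spectral sequence of the normal Hopf subalgebra $P' \subset P$; see \cite[Appendix A1.3]{Ra04} or \cite[I.6.6]{Ja03}. The group scheme $G = \Spec P$ consists of the series $g = 1 + \sum t_i F^i$, where $Fr = r^pF$. Its Frobenius kernel $G_1$ consists of the series $1+\epsilon$ with $\epsilon = \sum_{i \geq 1} \epsilon_i F^i$ and $\epsilon_i^p = 0$. Since $F\epsilon = 0$, the group law of $G_1$ is addition of the $\epsilon$'s, and $g^{-1}(1+\epsilon)g = 1 + \epsilon g$. So conjugation is linear, with $\epsilon_j \mapsto \sum_\ell \epsilon_\ell \otimes t_{[\ell,j)}$. The cohomology of $G_1$ is the exterior algebra on the span of the $\epsilon_j$ tensored with the polynomial algebra on its Frobenius twist \cite[I.4.27]{Ja03}. This is $\Lambda \otimes R$ with the coaction \eqref{eq:coaction}. The last claim holds because $h_{1,0}$ and $b_{1,0}$ restrict to $x$ and $A$ on $G_1$, while $h_{1,4}$ comes from $H^1(P')$.
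\end{proof}

\begin{lemma}[{\cite{Ma66}, \cite[Theorem 3.2.5]{Ra04}}] \label{l:May}
There is a multiplicative May spectral sequence converging to $\cE$, whose first page is exterior on all the $h_{[i,j)}$ and polynomial on all the $b_{[i,j)}$. Its differentials $\delta_r$ preserve $e$ and $m$, and up to a common sign
\[
 \delta_1 h_{[i,j)} = \sum_{i<\ell<j} h_{[i,\ell)} h_{[\ell,j)}, \qquad \delta_1 b_{[i,j)} = 0.
\]
There is also one converging to $H^*(D;\Lambda)$. Its generators are the $h_{[0,j)}$, $h_{[1,j)}$ and $b_{[2,j)}$, and $\delta_1$ is given by the same formula with the other generators set to zero.
\end{lemma}

\begin{proof}
Filter the cobar complex as in the reference, giving $t_{[i,j)}$ filtration $2(j-i)-1$. Give the coefficients $h_{[0,j)}$ and $b_{[1,j)}$ filtrations $2j-1$ and $p(2j-3)$. The terms with $\ell<j$ in \eqref{eq:coaction} lower filtration by exactly $1$ in the first formula, and by more than $1$ in the second.
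\end{proof}

The exterior algebra on the $h_{[i,j)}$ with $j \leq 5$, with differential $\delta_1$, is the Koszul complex of the Lie algebra of strictly upper triangular $6 \times 6$ matrices. Kostant's description of its cohomology \cite{Ko61} is valid over $\bF_p$ for $p \geq 5$ \cite[Section 2.1]{PT02}:

\begin{theorem}[Kostant] \label{t:Kostant}
The cohomology of this complex has as a basis the monomials
\[
 h_\tau = \prod_{i<j,\ \tau(i) > \tau(j)} h_{[i,j)},
\]
where $\tau$ runs over the permutations of $\{0,\ldots,5\}$.
\end{theorem}

\section{Some Cartan-Eilenberg spectral sequence calculations}
We say that $(s,w)$ is in the \emph{periodic range} if $2w < p^2(s-3)$. This condition is preserved by adding $(1,0)$, $(1,1)$, $(2,p)$ or $(q,1)$ to $(s,w)$.

\begin{prop} \label{p:periodic}
Let $(s,w)$ be in the periodic range.
\begin{enumerate}
 \item[(a)] The group $\cE^{s,w}$ embeds in the bidegree $(s,w)$ part of $H^*(D;\Lambda)[A]$.
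 \item[(b)] Multiplication by $b_{1,0}$ maps $H^{s-2,w-p}(P)$ onto $H^{s,w}(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
Apart from the three exterior generators $x$, $a$ and $y$, every May generator for $H^*(P';\Lambda)$ has weight at least $p^2$ and degree at most $2$. Let $N$ be a $P'$-comodule concentrated in weights $\geq np^2$. Filtering $N$ by weight, we get
\begin{equation} \label{eq:line}
 H^{f,w}(P'; \Lambda^e \otimes N) = 0 \qquad \text{if } 2w < p^2(f+e+2n-3).
\end{equation}

(a) By \eqref{eq:coaction}, the substitution $b_{[1,j)} \mapsto A\, t_{[2,j)}$ defines a map of $P'$-comodules $R^m \to A^m P''$. It identifies $R^m$ with $A^m$ times the polynomials of degree at most $m$ in the generators $t_{[2,3)}, t_{[2,4)}, \ldots$ of $P''$. Its cokernel $N$ is therefore concentrated in weights $\geq (m+1)p^2$. If $f+e+2m = s$, then $H^{f-1,w}(P';\Lambda^e \otimes N) = 0$ by \eqref{eq:line}. Hence
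\[
 H^f(P'; \Lambda^e \otimes R^m) \to A^m H^f(P'; \Lambda^e \otimes P'') \cong A^m H^f(D; \Lambda^e)
\]
is injective in weight $w$. The isomorphism is change of rings, as $P'' = \bF_p \,\square_D\, P'$.

(b) The map $A : R^{m-1} \to R^m$ is injective, where $R^{-1} = 0$, and its cokernel is concentrated in weights $\geq mp^2$. By \eqref{eq:line} and the long exact sequence, $A : \cE^{n-2,w-p} \to \cE^{n,w}$ is surjective for $n = s$ and bijective for $n > s$. A map of cochain complexes with this property has the same property on cohomology. So it holds on every page of the spectral sequence, and hence on the finitely filtered abutment.
\end{proof}

Define the \emph{level} of a bidegree $(s,w)$ to be $\lambda = 2\lfloor w/p \rfloor - s$. The next statement contains everything we need to know about the size of $H^*(P)$ in the periodic range.

\begin{cor} \label{c:vanish}
Let $(s,w)$ be in the periodic range and have level $\lambda \leq 2p^2$. Let $e \in \{0,\ldots,p-1\}$ be the residue of $w$ modulo $p$. Then $H^{s,w}(P) = 0$ in each of the following cases:
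\begin{enumerate}
 \item[(a)] $e \geq 4$ or $\lambda < -1$;
 \item[(b)] $e = 3$ and $\lambda \equiv 5 \pmod q$;
 \item[(c)] $\lambda \equiv 6$ or $7 \pmod q$, and either $e = 0$ or $\lambda < 2q$;
 \item[(d)] $e = 2$ and $\lambda = 2q+6$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{p:periodic}(a) it is enough to examine the May monomials for $H^*(D;\Lambda)[A]$. Seven of the generators have the following levels:
\[
\begin{array}{c|ccccccc}
 & x & a & c & y & b & A & C \\ \hline
 \lambda & -1 & 1 & q+3 & 1 & q+3 & 0 & q
\end{array}
\]
The others have level at least $2p^2+2p-2$. They cannot occur, since the level of a product is at least the sum of the levels of its factors. For monomials in these seven generators the level is additive, and $e$ is the number of factors among $x$, $a$, $c$. This proves (a).

Let $r$ be the sum of the contributions $-1,1,3,1,3$ of those of $x,a,c,y,b$ which occur. Then $\lambda \equiv r \pmod q$ and $-1 \leq r \leq 8$. Since $q \geq 12$, a level congruent to $5$, $6$ or $7$ forces $r$ to be $5$, $6$ or $7$ respectively. If $e = 3$ then $r \in \{3,4,6,7\}$, which proves (b). If $r \geq 6$ then both $c$ and $b$ occur, so $e \geq 1$ and $\lambda \geq 2q$, which proves (c). In case (d) this leaves only a monomial $xycbA^n$, which is $\pm\delta_1(acbA^n)$.
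\end{proof}

\begin{prop} \label{p:targets}
The group $E_2^{kq+1,u_4+k}$ is zero for all $k \geq 2$ with $k \neq p$.
\end{prop}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|l}
 $k$ & $e$ & Level & Argument \\ \hline
 $1$ & $2$ & $(p+1)q+5$ & Theorem \ref{t:short} \\
 $2$ & $3$ & $pq+5$ & Corollary \ref{c:vanish}(b) \\
 $3,\ldots,p-2$ & $k+1$ & $(p+2-k)q+5$ & Corollary \ref{c:vanish}(a) \\
 $p-1$ & $0$ & $3q+7$ & Corollary \ref{c:vanish}(c) \\
 $p$ & $1$ & $2q+7$ & Theorem \ref{t:long} \\
 $p+1$ & $2$ & $q+7$ & Corollary \ref{c:vanish}(c) \\
 $p+2$ & $3$ & $7$ & Corollary \ref{c:vanish}(c) \\
 $\geq p+3$ & any & $\leq 7-q$ & Corollary \ref{c:vanish}(a)
\end{tabular}
\medskip
\caption{The bidegree of $d_{kq+1}(v_4)$, and the reason this differential is zero.}
\label{tab:targets}
\end{table}

\begin{proof}
By Lemma \ref{l:sigma} this group is $H^{kq+1,u_4+k}(P)$. For $k = 2$ the bidegree is in the periodic range because $p^3 > 4p^2+p+3$, and so it is for all $k \geq 2$. Its level is
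\[
 (p+2-k)q + 5 + 2\lfloor (k+1)/p \rfloor.
\]
This decreases with $k$, and equals $pq+5 \leq 2p^2$ at $k = 2$. Now apply Corollary \ref{c:vanish} as indicated in Table \ref{tab:targets}.
\end{proof}

We turn to $k=1$. In weights below $p^5$, Theorem \ref{t:Kostant} gives a basis for the second page of the May spectral sequence for $\cE$. It consists of the products of an $h_\tau$ with a monomial in the $b_{[i,j)}$. We write a permutation as its list of values.

\begin{lemma} \label{l:basis}
Let $\mu$ be such a basis element, with $m$ factors of the form $b_{[1,j)}$.
\begin{enumerate}
 \item[(a)] If $\mu$ has bidegree $(2p-1,u_4+1)$, then up to sign $\mu$ is $u = acybzB^{p-3}$.
 \item[(b)] If $\mu$ has bidegree $(2p,u_5+2)$, then $m < p-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e = 2$ in case (a) and $e = 3$ in case (b), so that $\mu$ has degree $s = 2p-3+e$. The number of inversions of $\tau$ ending at $i$, minus the number starting at $i$, is $i - \tau(i)$. Multiplying the weight of $\mu$ by $p-1$ therefore gives
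\begin{equation} \label{eq:weight}
 \sum_i (i-\tau(i))p^i + \sum_{\text{factors } b_{[i,j)}} (p^j-p^i) \equiv (e-1)p - e \pmod{p^4}.
\end{equation}
Modulo $p$ this says that $\tau(0) = e$. So $\mu$ has $e$ factors $h_{[0,j)}$, and $m \leq p-2$ by degree. Modulo $p^2$ it then says that
\begin{equation} \label{eq:second}
 \tau(1) + m \equiv 2-e \pmod p.
\end{equation}

Suppose that $m \geq p-3$. Since $\tau(1) \neq \tau(0)$, the triple $(\tau(0),\tau(1),m)$ is
\[
 (2,3,p-3), \qquad (3,2,p-3) \qquad \text{or} \qquad (3,1,p-2).
\]
The number of factors $h_{[1,j)}$ is $2$, $2$ or $1$ respectively. So the factors of $\mu$ whose intervals start at $0$ or $1$ have total degree $s-1$, $s-1$ or $s$, and there are no other polynomial factors. If $m_j$ is the exponent of $b_{[1,j)}$, then \eqref{eq:weight} becomes
\[
 (2-\tau(2)+m_2) + (3-\tau(3)+m_3)p \equiv 1 \pmod{p^2}.
\]
Hence $\tau(2) = 1+m_2 > 0$. The value $0$ must then be taken later, so an inversion starts at $2$. In the third case there is no room for it. In the first two it is the only remaining inversion, so $\tau$ ends with $1,0,4,5$. Then $m_2 = 0$ and $m_3 = p-3$, so $\mu = \pm u$ if $e=2$ and $\mu = \pm xu$ if $e=3$. As $xu$ has weight $u_4+2 \neq u_5+2$, this proves (b).

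It remains to exclude $m < p-3$ in case (a). By \eqref{eq:second}, either $\tau(1) \geq 4$ or $\tau(1) = m = 0$. If $\tau(1) \geq 4$, there are at least three factors $h_{[1,j)}$, and their weight exceeds $p^3+2p^2$, which is too large. If $\tau(1) = m = 0$, no interval starts at $1$. The factors other than the two $h_{[0,j)}$ then have weight at least $p^2$ each and total degree $2p-3$, so there are at least $p-1$ of them. This leaves no room for a factor of weight $\geq p^3$. So $\mu$ is $zC^{p-2}$ times two of $x$, $a$, $c$, and its weight is less than $p^3+p^2$, which is too small.
\end{proof}

\begin{prop} \label{p:injective}
Multiplication by $h_{1,0}h_{1,4}$ is injective on $H^{2p-1,u_4+1}(P)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:basis}(a), a nonzero class is represented by an element $\zeta$ in the summand $(f,e,m) = (3,2,p-3)$ of $\cE$, and $\zeta$ is represented in the May spectral sequence by a nonzero multiple of $u$. The product $xh_{[4,5)}u$ is, up to sign, the basis element $h_\tau B^{p-3}$ with $\tau = (3,2,1,0,5,4)$. It has bidegree $(2p+1,u_5+2)$. May differentials preserve $m$, so by Lemma \ref{l:basis}(b) it is not a boundary. Thus $xh_{[4,5)}\zeta$ is nonzero in the summand $(4,3,p-3)$ of $\cE$.

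A Cartan-Eilenberg differential hitting this element would come from a summand of $\cE^{2p,u_5+2}$ with $f \leq 2$. In this weight $e \leq 5$ and $e \equiv 3 \pmod p$, so $e = 3$ and $m \geq p-2$. Such a summand is zero, again by Lemma \ref{l:basis}(b).
\end{proof}

\begin{theorem} \label{t:short}
The differential $d_{q+1}(v_4)$ is zero.
\end{theorem}

\begin{proof}
The cochain $v_1[t_1^{p^4}]$ in the cobar complex of $BP_*$ is a cocycle modulo $p$. Let $\xi \in E_2^{2,p^4+1}(S^0)$ be the class of $\frac{1}{p}d(v_1[t_1^{p^4}])$. Since $\eta_R(v_1) = v_1+pt_1$, the reduction of $\xi$ modulo $(p,v_1)$ is $\pm h_{1,0}h_{1,4}$.

By \cite[Section 4.3]{Ra04},
\[
 \eta_R(v_5) \equiv v_5 + v_4t_1^{p^4} - v_4^pt_1 \pmod{(p,v_1,v_2,v_3)}.
\]
So $h_{1,4}v_4 = h_{1,0}v_4^p$ in $E_2$, and $\xi v_4 = \pm h_{1,0}^2v_4^p = 0$. We have $E_{q+1} = E_2$ for both $S^0$ and $V(3)$, so the Leibniz rule for the action of the sphere gives
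\[
 d_{q+1}(\xi)\,v_4 + \xi\, d_{q+1}(v_4) = 0 \quad \text{in } E_2.
\]
Applying $\sigma$ yields $h_{1,0}h_{1,4}\,\sigma(d_{q+1}(v_4)) = 0$. Proposition \ref{p:injective} and Lemma \ref{l:sigma} now give $d_{q+1}(v_4) = 0$.
\end{proof}

Only $k = p$ is left. Put $K = (p-1)^2$. The next lemma is a version of Toda's argument for the nilpotence of $\beta_1$. It is proved with Toda brackets in \cite{An26}. We use a smash power of a two-cell complex, as \cite{OAI:V4} does.

\begin{lemma} \label{l:Toda}
If $\gamma \in \pi_* V(3)$ and $\alpha_1\gamma = 0$, then $\beta_1^K\gamma = 0$.
\end{lemma}

\begin{proof}
Let $L = S^0 \cup_{\alpha_1} e^q$ and $Y = L^{\sma (p-1)}$. Both $\gamma$ and $\beta_1^p$ are killed by $\alpha_1$, so they extend over suspensions of $L$. Hence $\beta_1^{p(p-2)}\gamma$ extends over a suspension of $Y$. As $K = p(p-2)+1$, it suffices to show that $\beta_1$ maps to zero in $\pi_* Y$.

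The comodule $BP_*L$ has a basis $1,t$ with $\psi t = t \otimes 1 + 1 \otimes t_1$. For $0 \leq i < p$, let $g_i \in BP_*Y$ be the average of the basis tensors with exactly $i$ factors $t$. Then $\psi g_i = \sum_j \binom{i}{j} g_j \otimes t_1^{i-j}$, and
\[
 d\Big( \sum_{0<i<p} \tfrac{1}{p}\tbinom{p}{i}\, g_i[t_1^{p-i}] \Big) = \pm \sum_{0<i<p} \tfrac{1}{p}\tbinom{p}{i}\, g_0[t_1^i | t_1^{p-i}],
\]
because the terms involving $g_j$ with $j>0$ cancel by $\binom{p}{i}\binom{i}{j} = \binom{p}{j}\binom{p-j}{i-j}$. The right side represents the image of $\beta_1$ up to a unit, so that image has filtration greater than $2$. The higher groups in its stem are $E_2^{2+kq,p+k}(Y)$ for $k \geq 1$, and they vanish by Lemma \ref{l:sigma}.
\end{proof}

\begin{theorem} \label{t:long}
The group $E_{pq+1}^{pq+1,u_4+p}$ is zero. In particular $d_{pq+1}(v_4) = 0$.
\end{theorem}

\begin{proof}
The bidegree $(2p-3,3p^2+1)$ is in the periodic range, because $p^2(2p-6) \geq 8p^2$. Hence so are all the bidegrees in this proof. They also satisfy $w < u_4+s$, so we may identify $E_2$ with $H^*(P)$, and $\beta_1$ then acts as a unit multiple of $b_{1,0}$. We have
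\[
 (pq+1,\,u_4+p) = (2p-3,\,3p^2+1) + (K+1)(2,p).
\]
By Proposition \ref{p:periodic}(b), every element of $E_2^{pq+1,u_4+p}$ is therefore of the form $\beta_1^{K+1}\theta$ with $\theta \in E_2^{2p-3,3p^2+1}$.

Consider the groups
\[
 E_2^{2p-2+kq,\,3p^2+1+k} \quad (k \geq 1) \qquad \text{and} \qquad E_2^{2p-2+kq,\,3p^2+2+k} \quad (k \geq 0).
\]
In both families the level decreases with $k$, and it equals $(2-k)q+6$ for $k \leq 3$. So all these groups vanish by Corollary \ref{c:vanish}: use (d) for $k=0$, (c) for $k = 1,2$, and (a) for $k \geq 3$.

The first family contains the targets of all differentials on $\theta$. Thus $\theta$ is a permanent cycle, and its class in $E_\infty$ is that of some $\gamma \in \pi_*V(3)$ of filtration at least $2p-3$. The second family makes up the stem of $\alpha_1\gamma$ in filtrations $\geq 2p-2$. Thus $\alpha_1\gamma = 0$, and $\beta_1^K\gamma = 0$ by Lemma \ref{l:Toda}.

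It follows that the permanent cycle $\beta_1^K\theta$ is zero in $E_\infty$. It has filtration $pq-1$, and no differential of length greater than $pq-1$ can hit that filtration. So $\beta_1^K\theta$ is already zero in $E_{pq+1}$, and so is $\beta_1^{K+1}\theta$.
\end{proof}

Proposition \ref{p:targets} and Theorems \ref{t:short} and \ref{t:long} cover every differential on $v_4$. By convergence there is a map $v : S^{2p^4-2} \to V(3)$ with $BP$-Hurewicz image $v_4$, which is the first claim of Theorem \ref{t:main}. Now let $p \geq 11$ and take $V(3)$ with Toda's unital multiplication. On $BP$-homology the composite
\[
 S^{2p^4-2} \sma V(3) \xto{v \sma 1} V(3) \sma V(3) \to V(3)
\]
is $BP_*$-linear and sends the generator to $v_4$. So it is multiplication by $v_4$ on $\bF_p[v_4,v_5,\ldots]$, which is injective. Its cofiber is a finite $p$-local spectrum whose $BP$-homology is the quotient comodule $BP_*/(p,v_1,v_2,v_3,v_4)$, and this is the second claim. \qed

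\end{document}
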